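\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks

\begin{document}

\title{Simplicity of generalized Verma modules induced from arbitrary simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
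\maketitle

\begin{abstract}
\noindent A necessary and sufficient condition is given for the simplicity of a generalized Verma module over a complex reductive Lie algebra. The parabolic subalgebra and the simple inducing module are arbitrary. The condition is the vanishing of a single finite sum of values of a polynomial attached to the annihilator of the inducing module. In type $A$ it is turned into a combinatorial rule on words, and for $\U(\fr h)$-free modules of rank $1$ into a closed formula.
\end{abstract}

\section{Introduction}
Parabolic induction is one of the main sources of simple modules over a complex reductive Lie algebra $\fr g$. Let $\fr p=\fr l\oplus\fr u$ be a parabolic subalgebra with Levi factor $\fr l$ and nilradical $\fr u$. An $\fr l$-module $V$, with $\fr u$ acting as zero, gives the \emph{generalized Verma module}
\[M_{\fr p}(V)=\U(\fr g)\otimes_{\U(\fr p)}V.\]
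It can be simple only if $V$ is simple, and the basic problem is to decide for which simple $V$ it is.

The problem has been solved for several classes of modules. Jantzen settled the case of finite dimensional $V$, see~\cite{Ja1}. For Whittaker modules see~\cite{McD,MiSo}, and for modules with minimal annihilator see~\cite{KM}. When $\fr l$ is of type $A$, Mazorchuk and Stroppel~\cite{MS} reduced the problem to highest weight modules, and hence to Kazhdan--Lusztig combinatorics for $\fr g$. Their closed criterion is stated for the trivial central character. For the pair $\fr{gl}_{n+1}\subset\fr{sl}_{n+2}$, Cai, Liu, Nilsson and Zhao~\cite{CLNZ} found explicit conditions when $V$ is one of the \emph{$\U(\fr h)$-free modules} of rank $1$ classified in~\cite{Ni1}. Highest weight modules for the same pair are treated in~\cite{XW}.

The present paper removes all restrictions on $\fr g$, $\fr p$ and $V$. Let $\Phi_{\fr u}$ be the set of roots of $\fr u$, let $W_{\fr l}$ be the Weyl group of $\fr l$, and let $x$ be half the sum of the positive coroots of $\fr l$. Write $\Delta(\mu)$ for the Verma $\fr l$-module of highest weight $\mu-\rho$ and $L(\mu)$ for its simple quotient. By Duflo's theorem~\cite{Du}, for every simple $\fr l$-module $V$ there is a weight $\la$ with $\Ann V=\Ann L(\la)$. Write
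\begin{equation}\label{defP}
\ch L(\la)=\sum_{\mu\in W_{\fr l}\la}c_\mu\ch\Delta(\mu),\qquad
P_\la(\xi)=\frac{\sum_{w\in W_{\fr l}}c_{w\la}\,(w\xi)(x)^m}{\sum_{w\in W_{\fr l}}c_{w\la}\,(w\la)(x)^m},
\end{equation}
where $m\geq0$ is the least integer for which the denominator is nonzero. If $\la$ is regular for $\fr l$, then $P_\la$ is, up to normalization, Joseph's \emph{Goldie rank polynomial} of $\Ann V$, see~\cite{Jo}. We shall only use the definition~\eqref{defP}. Our main result is the following (Theorem~\ref{main} is a more precise version).

\begin{thm}\label{intro}
Let $V$ be any simple $\fr l$-module and let $\Ann V=\Ann L(\la)$. Then $M_{\fr p}(V)$ is simple if and only if
\[\sum_{\gamma\in\Phi_{\fr u},\ \pr{\la}{\gamma}\in\{1,2,3,\dots\}}P_\la(s_\gamma\la)=0.\]
\end{thm}

The polynomial $P_\la$ involves only the Levi factor. It equals $1$ when $L(\la)$ is a Verma module, and it is Weyl's dimension polynomial when $L(\la)$ is finite dimensional. In type $A$ we eliminate it completely: Theorem~\ref{typeA} decides simplicity by a bracketing procedure on the coordinates of $\la$, for every parabolic subalgebra and every central character. It uses no Kazhdan--Lusztig polynomials. For $\U(\fr h)$-free modules of rank $1$ the polynomial can be replaced by a product of linear forms. This extends the theorem of~\cite{CLNZ} to all $\fr g$ and $\fr p$ (Corollary~\ref{free}).

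Section~\ref{s2} fixes notation and contains lemmas on annihilators, characters and determinants. In Section~\ref{s3} we show that every nonzero submodule occupies a positive proportion of the induced module, and deduce the main theorem. Section~\ref{s4} treats type $A$, and Section~\ref{s5} treats $\U(\fr h)$-free modules.

\begin{rmk}
Computing the order of vanishing of a deformed contravariant determinant is Jantzen's method~\cite{Ja1,Ja2}. The function $\theta$ below is a coherent family of virtual characters, as used in~\cite{Ja2,Jo}. That simplicity depends only on $\Ann V$ is due to~\cite{MS} for $\fr l$ of type $A$; we give a short proof for all types.
\end{rmk}

\section{Technical lemmas}\label{s2}
We write $\N$ for the positive and $\Z_+$ for the nonnegative integers. Fix a Cartan subalgebra $\fr h\subset\fr l$ and positive roots $\Phi^+=\Phi_{\fr l}^+\cup\Phi_{\fr u}$ in the root system $\Phi$ of $\fr g$. Let $\rho\in\fr h^*$ take the value $1$ on all simple coroots. Let $H\in\fr h$ satisfy $\alpha(H)=0$ for the simple roots of $\fr l$ and $\alpha(H)=1$ for the other simple roots. Then $H$ is central in $\fr l$.

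Let $\fr u^-$ be the opposite nilradical. Denote by $U_k^-\subset\U(\fr u^-)$ and $U^+_k\subset\U(\fr u)$ the eigenspaces of $\operatorname{ad}H$ with eigenvalues $-k$ and $k$. They are finite dimensional $\fr l$-modules, and we put $d_k=\dim U_k^-$. For any $\fr l$-module $Y$ we have a grading $M_{\fr p}(Y)=\bigoplus_{k\geq0}U_k^-\otimes Y$ and $\fr l$-homomorphisms
\[S_k^Y:U_k^-\otimes Y\to\Hom(U_k^+,Y),\qquad v\mapsto(u\mapsto uv).\]
The $\fr l$-modules $(U_k^+)^*$ and $U_k^-$ are semisimple and have the same character. Fix an isomorphism between them, and use it to regard $S_k^Y$ as an endomorphism of $U_k^-\otimes Y$. By the PBW Theorem, $S_k^Y$ is the action of an element $S_k\in\End(U_k^-)\otimes\U(\fr l)$ independent of $Y$. Taking $Y=\U(\fr l)$ shows that $S_k$ is $\fr l$-invariant.

\begin{lemma}\label{ann}
Let $V$ be a simple $\fr l$-module. Then $\bigoplus_k\ker S_k^V$ is the largest proper submodule of $M_{\fr p}(V)$. For each $k$, whether $S_k^V$ is injective depends only on $\Ann V$.
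\end{lemma}

\begin{proof}
The center of $\U(\fr l)$ acts on $V$ by scalars. In particular $H$ does, so all submodules of $M_{\fr p}(V)$ are graded. A submodule is proper exactly when its component of degree $0$ vanishes. If $v$ has degree $k$, that component of $\U(\fr g)v$ is $\U(\fr l)U_k^+v$. This proves the first claim.

Put $A=\U(\fr l)/\Ann V$. By Kostant's theorem~\cite{Ko}, every finite dimensional simple module has finite multiplicity in the adjoint representation on $A$. Hence the algebra $(\End(U_k^-)\otimes A)^{\fr l}$ is finite dimensional, and the image of $S_k$ in it has a minimal polynomial $f$. This algebra acts faithfully on $U_k^-\otimes V$, so $f$ is also the minimal polynomial of $S_k^V$. Thus $S_k^V$ is injective if and only if $f(0)\neq0$.
\end{proof}

Now fix $\la\in\fr h^*$, put $L=L(\la)$, and let $W_\la$ be the stabilizer of $\la$ in $W_{\fr l}$. Define
\[D=e^\rho\prod_{\alpha\in\Phi_{\fr l}^+}(1-e^{-\alpha}),\qquad
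\theta(\xi)=\frac1{|W_\la|}\sum_{w\in W_{\fr l}}c_{w\la}e^{w\xi}\quad(\xi\in\fr h^*).\]
Then $\ch\Delta(\mu)=e^\mu/D$ and $\ch L=\theta(\la)/D$. Also $\theta(y\xi)=\theta(\xi)$ for $y\in W_\la$.

For a formal series $X=\sum X_\nu e^\nu$ and $s>0$, put $X[s]=\sum X_\nu e^{s\nu(x)}$. This converges whenever $DX$ is a finite sum. Let
\[\Lambda=\{\eta\in\fr h^*\mid\pr{\eta}{\alpha}\in\Z\text{ for all }\alpha\in\Phi_{\fr l}^+\}.\]
Elements of $\Lambda$ are real on $x$. So $(\ch L)[s]\neq0$, and $X[s]/(\ch L)[s]\geq0$ whenever $X$ has nonnegative coefficients and is supported in $\la-\rho+\Lambda$. In particular $\theta(\la)[s]$ is a nonzero entire function of $s$. Its order at $s=0$ is the integer $m$ in~\eqref{defP}.

\begin{lemma}\label{limit}
For every $\xi\in\fr h^*$ we have $\displaystyle\lim_{s\to0^+}\theta(\xi)[s]/\theta(\la)[s]=P_\la(\xi)$.
\end{lemma}

\begin{proof}
By Taylor expansion it suffices to show that $\theta(\xi)[s]=O(s^m)$. The Taylor coefficients are polynomials in $\xi$, so we may restrict $\xi$ to a Zariski dense set. Take $\xi=\la+\eta$, where $\eta\in\Lambda$ satisfies $(y-w)\eta\neq w\la-\la$ for all $y\neq w$ in $W_{\fr l}$. These $\xi$ are dense. For them, $\la+y\eta\in W_{\fr l}\xi$ holds exactly when $y\in W_\la$.

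The sum $\sum_{y\in W_{\fr l}}e^{y\eta}$ is an integral combination of characters of finite dimensional simple $\fr l$-modules $F$, and
\[\ch L\cdot\sum_{y\in W_{\fr l}}e^{y\eta}=\frac1D\sum_{y\in W_{\fr l}}\theta(\la+y\eta).\]
Project this identity onto the central character of $\Delta(\xi)$. We find that $|W_\la|\theta(\xi)/D$ is an integral combination of characters of direct summands $Y$ of modules $F\otimes L$. Each such summand satisfies $0\leq(\ch Y)[s]/(\ch L)[s]\leq(\ch F)[s]$. Hence $\theta(\xi)[s]/\theta(\la)[s]$ is bounded as $s\to0^+$.
\end{proof}

For $\mu\in\fr h^*$ put $\Psi(\mu)=\{\gamma\in\Phi_{\fr u}\mid\pr{\mu}{\gamma}\in\N\}$. For $w\in W_{\fr l}$ we have $\Psi(w\la)=w\Psi(\la)$ and $s_{w\gamma}w\la=ws_\gamma\la$. Therefore
\begin{equation}\label{Theta}
\Theta:=\sum_{\gamma\in\Psi(\la)}\theta(s_\gamma\la)=\sum_{\mu\in W_{\fr l}\la}c_\mu\sum_{\beta\in\Psi(\mu)}e^{s_\beta\mu}.
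\end{equation}
Let $R=\bigoplus_kR_k$, with $R_k=\ker S_k^L$, be the largest proper submodule of $M_{\fr p}(L)$. Put $k_\gamma=\pr{\la}{\gamma}\gamma(H)$, and let $U_k^-=0$ for $k<0$. Inequalities between formal series are meant coefficientwise.

\begin{lemma}\label{det}
The series
\[X_k=\frac1D\sum_{\gamma\in\Psi(\la)}\ch U^-_{k-k_\gamma}\cdot\theta(s_\gamma\la)\]
satisfies $X_k\geq\ch R_k$. Moreover, $X_k=0$ if and only if $R_k=0$.
\end{lemma}

\begin{proof}
Let $K$ be Kostant's partition function for $\fr g$. Shapovalov's formula~\cite{Sh} concerns the Verma $\fr g$-module $M_{\fr p}(\Delta(\mu))$. It says that, in a PBW basis, the determinant of the contravariant form on the weight space $\mu-\rho-\eta$ is a nonzero constant times
\begin{equation}\label{shap}
\prod_{\alpha\in\Phi^+}\prod_{r\in\N}(\pr{\mu}{\alpha}-r)^{K(\eta-r\alpha)}.
\end{equation}
Put $k=\eta(H)$, and let $y_1,\dots,y_{d_k}$ be a basis of $U_k^-$ with weights $-\beta_1,\dots,-\beta_{d_k}$. Let $\tau$ be the Chevalley anti-involution. The contravariant forms for $\fr g$ and $\fr l$ are related by
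\[(y_i\otimes v,v')_{\fr g}=(v,\tau(y_i)v')_{\fr l}\qquad(v\in\Delta(\mu),\ v'\in U_k^-\otimes\Delta(\mu)),\]
and the $\tau(y_i)$ form a basis of $U_k^+$. So, up to a nonzero constant, \eqref{shap} is the determinant of $S_k^{\Delta(\mu)}$ on our weight space, multiplied by the Shapovalov determinants of $\Delta(\mu)$ at the weights $\mu-\rho-(\eta-\beta_i)$.

The partition function $K_{\fr l}$ of $\fr l$ satisfies $\sum_iK_{\fr l}(\eta-\beta_i-r\alpha)=K(\eta-r\alpha)$ for $\alpha\in\Phi_{\fr l}^+$. Hence the latter determinants contribute exactly the factors of~\eqref{shap} with $\alpha\in\Phi^+_{\fr l}$. Cancelling them as polynomials in $\mu$, we see that the determinant of $S_k^{\Delta(\mu)}$ on this weight space is a nonzero constant times
\begin{equation}\label{shap2}
\prod_{\beta\in\Phi_{\fr u}}\prod_{r\in\N}(\pr{\mu}{\beta}-r)^{K(\eta-r\beta)}.
\end{equation}

Choose $\zeta\in\fr h^*$ vanishing on the coroots of $\fr l$ and positive on those of $\Phi_{\fr u}$. Let $Y$ be an $\fr l$-module in category $\mathcal O$ with the central character of $L$. For a weight $\nu$, put $k=(\la-\rho-\nu)(H)$. Let $f^Y_\nu(z)\in\C[z]$ be the determinant of $S_k$ on the weight space $\nu+z\zeta$ of $U_k^-\otimes Y\otimes\C_{z\zeta}$.

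These determinants are multiplicative on short exact sequences. By~\eqref{shap2} they are nonzero polynomials for Verma modules, hence for simple modules, hence for all $Y$. Thus $X(Y)=\sum_\nu(\ord_{z=0}f_\nu^Y)e^\nu$ is additive in $Y$. Formula~\eqref{shap2} gives
\[X(\Delta(\mu))=\frac{\ch\U(\fr u^-)}D\sum_{\beta\in\Psi(\mu)}e^{s_\beta\mu}.\]
By~\eqref{Theta} we get $X(L)=\ch\U(\fr u^-)\,\Theta/D$, and the part of this series in degree $k$ is $X_k$. Finally, the order at $0$ of the determinant of a polynomial matrix is at least its nullity at $0$, and it is zero exactly when that nullity is zero.
\end{proof}

\section{Proof of the main theorem}\label{s3}
The limit in Lemma~\ref{limit} sees only the leading term of a character. The next lemma shows that a nonzero submodule always contributes to this term.

\begin{lemma}\label{big}
If $R_a\neq0$, then $d_a\cdot\ch(U_a^-)^*\cdot\ch R_{a+k}\geq\ch U_k^-\cdot\ch L$ for all $k\geq0$.
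\end{lemma}

\begin{proof}
Fix an ordered basis of $\fr u^-$ consisting of root vectors. Order the PBW monomials $y^{\mathbf i}$ first by their number of factors and then lexicographically. Let $\omega_{\mathbf i}$ be the weight of $y^{\mathbf i}$. Let $L_{\mathbf i}$ be the space of all $v\in L$ such that $R$ contains an element
\[y^{\mathbf i}\otimes v+\sum_{\mathbf i'<\mathbf i}y^{\mathbf i'}\otimes v_{\mathbf i'}.\]
This space is $\fr h$-stable. Filtering each weight space of $R$ by leading monomials gives
\[\ch R_k=\sum_{y^{\mathbf i}\in U_k^-}e^{\omega_{\mathbf i}}\ch L_{\mathbf i}.\]
The product $y^{\mathbf j}y^{\mathbf i}$ equals $y^{\mathbf i+\mathbf j}$ modulo monomials with fewer factors, so $L_{\mathbf i}\subset L_{\mathbf i+\mathbf j}$. Hence $\ch R_{a+k}\geq\ch U_k^-\cdot e^{\omega_{\mathbf i}}\ch L_{\mathbf i}$ for each $y^{\mathbf i}\in U_a^-$. Summing over these $d_a$ monomials, we obtain
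\[d_a\ch R_{a+k}\geq\ch U_k^-\cdot\ch R_a.\]
The inclusion $R_a\subset U_a^-\otimes L$ gives a nonzero $\fr l$-homomorphism $(U_a^-)^*\otimes R_a\to L$. It is onto because $L$ is simple. So $\ch(U_a^-)^*\cdot\ch R_a\geq\ch L$, and the lemma follows.
\end{proof}

Define the polynomial
\[J(t)=\sum_{\gamma\in\Psi(\la)}P_\la(s_\gamma\la)\,t^{k_\gamma}.\]

\begin{thm}\label{main}
Let $V$ be a simple $\fr l$-module with $\Ann V=\Ann L(\la)$. The following are equivalent:
\begin{itemize}
\item[(i).] $M_{\fr p}(V)$ is simple,
\item[(ii).] $\Theta=0$,
\item[(iii).] $J(t)$ is the zero polynomial,
\item[(iv).] $J(1)=0$.
\end{itemize}
If they fail, then $J(1)>0$, and $\ord_{t=0}J(t)$ is the least positive degree in which $M_{\fr p}(V)$ has a nonzero vector killed by $\fr u$.
\end{thm}

\begin{proof}
The least positive degree of a nonzero vector killed by $\fr u$ is the least degree occurring in the largest proper submodule. So by Lemma~\ref{ann} we may assume that $V=L$.

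By Lemma~\ref{det}, (i) holds if and only if all $X_k$ vanish. Since $\sum_kX_k=\ch\U(\fr u^-)\,\Theta/D$, this is equivalent to (ii). By Lemma~\ref{limit} the limits
\[x_k=\lim_{s\to0^+}\frac{X_k[s]}{(\ch L)[s]}=\sum_{\gamma\in\Psi(\la)}d_{k-k_\gamma}P_\la(s_\gamma\la)\]
exist, and they are nonnegative because $X_k\geq0$. We have
\begin{equation}\label{gen}
\sum_kx_kt^k=J(t)\,d(t),\qquad\text{where }\ d(t)=\sum_kd_kt^k=\prod_{\gamma\in\Phi_{\fr u}}(1-t^{\gamma(H)})^{-1}.
\end{equation}
Thus (i) implies (iii), and (iii) implies (iv).

Suppose that (i) fails, and let $a$ be minimal with $R_a\neq0$. Lemma~\ref{det} gives $x_k=0$ for $k<a$. Lemmas~\ref{det} and~\ref{big} give
\[d_a\cdot\bigl(\ch(U_a^-)^*\bigr)[s]\cdot\frac{X_{a+k}[s]}{(\ch L)[s]}\geq(\ch U_k^-)[s].\]
Letting $s\to0^+$, we get $d_a^2x_{a+k}\geq d_k$ for all $k\geq0$. In particular $x_a>0$, so $\ord_{t=0}J(t)=a$ by~\eqref{gen}. Moreover, \eqref{gen} yields $J(t)\geq t^a/d_a^2$ for $0<t<1$. Hence $J(1)\geq d_a^{-2}>0$, and (iv) fails.
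\end{proof}

For finite dimensional $V$, the equivalence of (i) and (ii) is Jantzen's criterion~\cite{Ja1}. Cancellation in the sum can occur only when $\la$ is orthogonal to a root of $\fr u$:

\begin{cor}
Suppose that $\pr{\la}{\gamma}\neq0$ for all $\gamma\in\Phi_{\fr u}$. Then $M_{\fr p}(V)$ is simple if and only if $\Psi(\la)=\emptyset$.
\end{cor}

\begin{proof}
The stabilizer of $\mu\in W_{\fr l}\la$ in the Weyl group of $\fr g$ is generated by reflections, so it lies in $W_{\fr l}$. Suppose that $s_\beta\mu=s_{\beta'}\mu'$ for two terms of~\eqref{Theta}. Then $s_{\beta'}s_\beta\in W_{\fr l}$, so $s_\beta H=s_{\beta'}H$. This means $\beta(H)\beta^\vee=\beta'(H)\beta'^\vee$, whence $\beta=\beta'$ and $\mu=\mu'$. So the exponentials in~\eqref{Theta} are distinct. Since $c_\la=1$, we have $\Theta=0$ only if $\Psi(\la)=\emptyset$.
\end{proof}

\section{A combinatorial criterion in type $A$}\label{s4}
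Let $\fr g=\fr{gl}_N$, $\fr l=\fr{gl}_{n_1}\oplus\dots\oplus\fr{gl}_{n_r}$ and $\rho=(0,-1,\dots,1-N)$. The case of $\fr{sl}_N$ follows by letting the identity matrix act by any scalar. We regard $\la\in\C^N$ as a word and cut it into blocks $\la^1,\dots,\la^r$ of lengths $n_1,\dots,n_r$.

We first describe a procedure on a word $\nu$ in the alphabet $\{1,\dots,q\}$. For $1\leq i<q$, read each letter $i+1$ as an opening bracket and each letter $i$ as a closing bracket, and match brackets as usual. A \emph{state} is a pair $(\mu,\pi)$ consisting of a word and a permutation $\pi=(\pi_1,\dots,\pi_q)$. The initial state is $(\nu,(1,\dots,q))$. There are two kinds of moves at $i$, and both require $\pi_i<\pi_{i+1}$.
\begin{itemize}
\item A \emph{minus move} is allowed if $\mu$ has no unmatched $i+1$. It changes every unmatched $i$ to $i+1$ and interchanges $\pi_i$ and $\pi_{i+1}$.
\item A \emph{plus move} is allowed if $\mu$ has no unmatched $i$. It changes every unmatched $i+1$ to $i$ and interchanges $\pi_i$ and $\pi_{i+1}$.
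\end{itemize}
On words these are instances of the Lascoux--Sch\"utzenberger reflections~\cite{LS}. Put $\Pi_q=\{(i,j)\mid1\leq i<j\leq q\}$. Make minus moves until none is allowed, which takes at most $\binom q2$ steps. Let $I^-(\nu)$ be the set of $(i,j)\in\Pi_q$ such that $j$ precedes $i$ in the final permutation. Define $I^+(\nu)$ in the same way with plus moves. We shall see that neither set depends on the order of the moves.

For a coset $Z\in\C/\Z$, number the distinct letters of $\la$ lying in $Z$ by $1,\dots,q_Z$ in increasing order. Let $\la_Z^k$ be the word obtained from $\la^k$ by deleting the letters outside $Z$ and replacing the others by their numbers.

\begin{thm}\label{typeA}
Let $V$ be any simple $\fr l$-module with $\Ann V=\Ann L(\la)$. Then $M_{\fr p}(V)$ is simple if and only if
\[I^-(\la_Z^k)\cup I^+(\la_Z^l)=\Pi_{q_Z}\qquad\text{for all }Z\in\C/\Z\text{ and all }1\leq k<l\leq r.\]
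\end{thm}

Let $T$ be the vector space with basis $\{v_i\mid i\in\C\}$. Let $E_{i,j}$ be the matrix unit sending $v_j$ to $v_i$, acting on tensor powers of $T$ as a derivation. Identify $e^\mu$ with $v_{\mu_1}\otimes\dots\otimes v_{\mu_n}$. For a word $\mu\in\C^n$, let $B_\mu\in T^{\otimes n}$ be the numerator $D\ch L(\mu)$ for the algebra $\fr{gl}_n$. These vectors form a basis of $T^{\otimes n}$. We use two known facts.
\begin{itemize}
\item[(A)] The coefficients of $B_\mu$ depend only on the integral Weyl group and the singularity of $\mu$, see~\cite{Ja2,So}. Explicitly, $B_\mu$ is the tensor product of the vectors attached to the subwords of $\mu$ in the different cosets of $\Z$, placed in the positions of those subwords. Within a coset, an order preserving change of the letters of $\mu$ makes the same change in $B_\mu$.
\item[(B)] For an integer word $\mu$, the vectors $E_{i+1,i}B_\mu$ and $E_{i,i+1}B_\mu$ are $\Z_+$-combinations of the $B_{\mu'}$, being the classes of translates of $L(\mu)$. The first is zero if and only if $\mu$ has no unmatched $i$. Otherwise it involves the word obtained by changing the rightmost unmatched $i$ to $i+1$. The second is zero if and only if $\mu$ has no unmatched $i+1$. Otherwise it involves the word obtained by changing the leftmost unmatched $i+1$ to $i$. See~\cite{Ku} and~\cite[Chapter~4]{BK}.
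\end{itemize}

\begin{lemma}\label{reflect}
Let $\tau_i\in GL(T)$ interchange $v_i$ and $v_{i+1}$ and fix the other basis vectors. If a move at $i$ changes the word $\mu$ to $\mu'$, then $\tau_iB_\mu\in\C^*B_{\mu'}$.
\end{lemma}

\begin{proof}
We treat a minus move; the other case is symmetric. Put $e=E_{i,i+1}$ and $f=E_{i+1,i}$, and let $p$ be the number of unmatched letters $i$. By (B), $B_\mu$ is a highest weight vector of weight $p$ for the corresponding $\fr{sl}_2$. So $\tau_iB_\mu$ is a nonzero multiple of $f^pB_\mu$, and $e^pf^pB_\mu=(p!)^2B_\mu$.

By (B), $f^pB_\mu$ is a $\Z_+$-combination of basis vectors in which $B_{\mu'}$ occurs. The operator $e^p$ preserves $\Z_+$-combinations, so $e^pB_{\mu'}$ is a multiple of $B_\mu$. Since $e^p$ is injective on vectors of weight $-p$, the vectors $B_{\mu'}$ and $f^pB_\mu$ are proportional.
\end{proof}

For a word $\nu$ in $\{1,\dots,q\}$, put
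\[K^-(\nu)=\{(i,j)\in\Pi_q\mid E_{i,j}B_\nu=0\},\qquad K^+(\nu)=\{(i,j)\in\Pi_q\mid E_{j,i}B_\nu=0\}.\]
These are transitive relations, by the commutation relations of matrix units.

\begin{lemma}\label{game}
The set $I^\pm(\nu)$ is the largest subset of $K^\pm(\nu)$ whose complement in $\Pi_q$ is transitive.
\end{lemma}

\begin{proof}
Fix the sign, and write $I=I^\pm(\nu)$ and $K=K^\pm(\nu)$. By Lemma~\ref{reflect} and induction, in every state $(\mu,\pi)$ the vector $B_\mu$ is proportional to $gB_\nu$, where $gv_{\pi_i}=v_i$. By (B), a move at $i$ is therefore allowed exactly when $(\pi_i,\pi_{i+1})\in K$. Hence $I\subset K$. The complement of $I$ is transitive because $I$ is the inversion set of a permutation.

Let $I'\subset K$ have transitive complement, and suppose that $I'\not\subset I$. Choose $(i,j)\in I'\setminus I$ with $i$ and $j$ as close as possible in the final permutation $\pi$. Note that $i$ precedes $j$. Suppose an entry $h$ between them satisfies $i<h<j$. Then one of $(i,h)$ and $(h,j)$ lies in $I'\setminus I$, contrary to our choice.

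So every entry in the segment of $\pi$ from $i$ to $j$ is at most $i$ or at least $j$. Hence this segment has consecutive entries $\pi_a\leq i$ and $\pi_{a+1}\geq j$. Either $\pi_a=i$ or $(\pi_a,i)\in I$, and either $\pi_{a+1}=j$ or $(j,\pi_{a+1})\in I$. Transitivity of $K$ gives $(\pi_a,\pi_{a+1})\in K$. Thus a further move is allowed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA}]
We have $\theta(\la)=B_{\la^1}\otimes\dots\otimes B_{\la^r}$. A reflection in a root of $\fr u$ exchanges two letters from different blocks. So~\eqref{Theta} becomes
\[\Theta=\sum_{k<l}\ \sum_{j-i\in\N}B_{\la^1}\otimes\dots\otimes E_{i,j}B_{\la^k}\otimes\dots\otimes E_{j,i}B_{\la^l}\otimes\dots\otimes B_{\la^r}.\]
The multisets of letters in the $r$ blocks determine $(k,l,i,j)$, so different summands cannot cancel. A summand vanishes unless both $i$ and $j$ are letters of $\la$. By (A) and Theorem~\ref{main}, the module $M_{\fr p}(V)$ is therefore simple if and only if $K^-(\la^k_Z)\cup K^+(\la^l_Z)=\Pi_{q_Z}$ for all $Z$ and all $k<l$.

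It remains to show that $K^-\cup K^+=\Pi$ is equivalent to $I^-\cup I^+=\Pi$, in abbreviated notation. The second equality implies the first because $I^\pm\subset K^\pm$. Assume the first. Then $\Pi\setminus K^+$ lies in $K^-$ and has transitive complement, so it lies in $I^-$ by Lemma~\ref{game}. Thus $\Pi\setminus I^-\subset K^+$. This set has the transitive complement $I^-$, so it lies in $I^+$ by Lemma~\ref{game} again.
\end{proof}

\begin{ex}
Take $\fr l=\fr{gl}_4\oplus\fr{gl}_1$, $\la^2=(1)$ and $q=3$. Then $I^+(\la^2)=\{(2,3)\}$. For $\la^1=(2,1,3,1)$, minus moves at $1$ and $2$ give $(2,1,3,2)$ and then $(3,1,3,2)$. So $I^-(\la^1)=\{(1,2),(1,3)\}$, and the induced module is simple. For $\la^1=(1,2,3,1)$, which has the same central character, only the move at $1$ can be made. So $I^-(\la^1)=\{(1,2)\}$, and the induced module is reducible.
\end{ex}

\section{Induction from $\U(\fr h)$-free modules}\label{s5}
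We return to an arbitrary $\fr g$. The polynomial $J(t)$ is easy to compute when $L(\la)$ has a character formula of Weyl type.

\begin{lemma}\label{weyl}
Suppose that $\theta(\la)=\sum_{w\in W_\Sigma}\sgn(w)e^{w\la}$, where $\Sigma$ is a root system contained in that of $\fr l$ and $W_\Sigma$ is its Weyl group. Then $J(t)$ is unchanged if $P_\la$ is replaced by
\[Q(\xi)=\prod_{\alpha\in\Sigma^+}\frac{\pr{\xi}{\alpha}}{\pr{\la}{\alpha}}.\]
\end{lemma}

\begin{proof}
Put $\theta'(\xi)=\sum_{w\in W_\Sigma}\sgn(w)e^{w\xi}$. The denominators in $Q$ are nonzero because $\theta'(\la)\neq0$. The function $\theta(\xi)$ is the average of $\theta'(y\xi)$ over $y\in W_\la$. The Taylor coefficients of $\theta'(\xi)[s]$ are $W_\Sigma$-antisymmetric polynomials in $\xi$. Therefore
\[\theta'(\xi)[s]=Cs^{|\Sigma^+|}\prod_{\alpha\in\Sigma^+}\pr{\xi}{\alpha}+O(s^{|\Sigma^+|+1}),\]
and $C\neq0$ by Weyl's denominator formula. By Lemma~\ref{limit}, $P_\la$ is the $W_\la$-average of $Q$. Finally, $W_\la$ permutes the weights $s_\gamma\la$ with $\gamma\in\Psi(\la)$ and preserves the exponents $k_\gamma$.
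\end{proof}

Among simple Lie algebras, modules free of rank $1$ over the Cartan subalgebra exist only in types $A$ and $C$, see~\cite{Ni2}. Over $\fr{sl}_{n+1}$ they are the modules $V(\mathbf a,S,b)$ of~\cite[Lemma~5]{CLNZ}. Here $b\in\C$, $S\subset\{1,\dots,n+1\}$, $\mathbf a\in(\C^*)^{n+1}$, and the underlying space is $\C[h_1,\dots,h_{n+1}]/(\sum h_i)$. The elements $h_i=e_{i,i}-\frac1{n+1}\sum_je_{j,j}$ act by multiplication, and
\[e_{i,j}\cdot1=a_ia_j^{-1}\bigl(\delta_{i\in S}+\delta_{i\notin S}(h_i-b-1)\bigr)\bigl(\delta_{j\in S}(h_j-b)+\delta_{j\notin S}\bigr),\]
where $\delta$ denotes the indicator of a condition. In the next lemma we take $\rho=(0,-1,\dots,-n)$ in type $A$, and the identity matrix acts as zero.

\begin{lemma}\label{annfree}
Every $\U(\fr h)$-free module $V$ of rank $1$ over $\fr{sl}_{n+1}$ or $\fr{sp}_{2n}$ has the same annihilator as a module $L(\la)$ satisfying the hypothesis of Lemma~\ref{weyl}. One can take the following data.
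\begin{itemize}
\item[(1)] Let $V=V(\mathbf a,S,b)$ and $c=-n(b+1)$. If $-(n+1)(b+1)\notin\Z_+$, then $\la=(c,b,b-1,\dots,b-n+1)$. Otherwise $\la=(b,b-1,\dots,b-n+1,c)$. In both cases $\Sigma$ has type $A_{n-1}$ and involves the positions of $b,\dots,b-n+1$.
\item[(2)] For $\fr{sp}_{2n}$ with $n\geq2$, take $\la=(n-\frac12,\dots,\frac32,\frac12)$ and $\Sigma=\{\pm\e_i\pm\e_j\mid i<j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the weighting functor of~\cite{Ni2}. It turns $V$ into the weight module $\mathcal W(V)=\bigoplus_{\nu\in\fr h^*}V/\fr m_\nu V$, where $\fr m_\nu$ is the maximal ideal of $\nu$. Let $Y$ be a subquotient of $\mathcal W(V)$ with Zariski dense support. We claim that $\Ann Y=\Ann V$.

An element $u$ of the centralizer $\U_0$ of $\fr h$ acts on $V$ as multiplication by a polynomial $g_u$, and on $Y_\nu$ as $g_u(\nu)$. So the two annihilators $A$ and $A'$ have the same intersection with $\U_0$. Then $(A+A')/A$ and $(A+A')/A'$ are locally finite under the adjoint action, with weights in the root lattice and without zero weight. Such modules are zero, which proves the claim.

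(1) Let $v_\nu$ be the image of $1$ in $V/\fr m_\nu V$. Put $r_i=\nu(h_i)-b-1$ and $\kappa=\sum_ir_i=-(n+1)(b+1)$. Then
\[e_{i,j}v_\nu=a_ia_j^{-1}\bigl(\delta_{i\in S}+\delta_{i\notin S}(r_i+1)\bigr)\bigl(\delta_{j\in S}\,r_j+\delta_{j\notin S}\bigr)v_{\nu+\e_i-\e_j}.\]
So each coordinate $r_i$ can pass between $-1$ and $0$ in only one direction. If $\kappa\notin\Z_+$, consider the $v_\nu$ with $r_2,\dots,r_{n+1}\in\Z_+$. If $\kappa\in\Z_+$, consider those with $r_1,\dots,r_n\in-\N$. In both cases they span a subquotient $Y$ with dense support. All the coefficients above are nonzero inside $Y$, so $Y$ is simple.

The highest weight of $Y$ is $\la-\rho$ with $\la$ as stated. Its character is $e^{\la-\rho}\prod_\alpha(1-e^{-\alpha})^{-1}$, where $\alpha$ runs over the positive roots outside $\Sigma$. Weyl's denominator formula for $\Sigma$ now gives the required numerator.

(2) By~\cite{Ni2}, the semisimplification of $\mathcal W(V)$ does not depend on $V$. It contains the oscillator module of highest weight $-\frac12\sum\e_i=\la-\rho$. This module has dense support and character
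\[\tfrac12e^{\la-\rho}\Bigl(\prod_i(1-e^{-\e_i})^{-1}+\prod_i(1+e^{-\e_i})^{-1}\Bigr).\]
Multiplying by $D$ gives the Weyl numerator of a half-spin representation of type $D_n$, which is $\sum_{w\in W_\Sigma}\sgn(w)e^{w\la}$.
\end{proof}

Annihilators and characters of outer tensor products are computed factor by factor. So Theorem~\ref{main} and Lemmas~\ref{weyl} and~\ref{annfree} give the following.

\begin{cor}\label{free}
Let $\fr g$ and $\fr p$ be arbitrary. Let $V$ be a tensor product of simple $\U(\fr h)$-free modules of rank $1$ over the simple ideals of $\fr l$ and a character of the center of $\fr l$. Let $\la$ and $\Sigma$ be given on each simple ideal by Lemma~\ref{annfree}, and let $\la-\rho$ restrict to the given character on the center. Then $M_{\fr p}(V)$ is simple if and only if
\[\sum_{\gamma\in\Psi(\la)}\ \prod_{\alpha\in\Sigma^+}\pr{s_\gamma\la}{\alpha}=0.\]
\end{cor}

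\begin{ex}
Consider the setting of~\cite{CLNZ}. Here $\fr g=\fr{sl}_{n+2}$, the module $V=V(\mathbf a,S,b)$ is assumed simple, and $e_{n+2,n+2}-\frac1{n+1}\sum_{i\leq n+1}e_{i,i}$ acts by a scalar $z$. Then $\la$ is the word of Lemma~\ref{annfree}(1) followed by $y=z-n-1$.

Let $A=\{b,\dots,b-n+1\}$. Exchanging $y$ with $c$ gives $Q=1$. Exchanging $y$ with $a\in A$ gives the Lagrange polynomial $Q=\prod_{a'\in A\setminus\{a\}}(y-a')/(a-a')$. These polynomials add up to $1$, and each vanishes when $y\in A\setminus\{a\}$. Hence
\[J(1)=\delta_{c-y\in\N}+\delta_{b-n+1-y\in\N}=\delta_{1-nb-z\in\N}+\delta_{b-z+2\in\N}.\]
This recovers conditions (i) and (ii) of~\cite[Theorem~1]{CLNZ}. Condition (iii) there is meant to express the simplicity of $V$. It needs a correction for $S=\emptyset$, since $(h_1,\dots,h_n)$ is a proper submodule of $V(\mathbf a,\emptyset,-1)$.
\end{ex}

\begin{ex}
Let $\fr g$ be of type $F_4$ and $[\fr l,\fr l]=\fr{sp}_6$, and let $V$ be $\U(\fr h)$-free of rank $1$ over $\fr{sp}_6$. Such a module is simple by~\cite{Ni2}. The roots of $\fr u$ are $2\e_0$, $\e_0\pm\e_i$ $(i=1,2,3)$ and $\e_0\pm\e_1\pm\e_2\pm\e_3$. We have $\la=(y,\frac52,\frac32,\frac12)$, where $y$ is determined by the action of the center, and $Q(\xi)=\frac1{48}\prod_{1\leq i<j\leq3}(\xi_i^2-\xi_j^2)$.

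If $y\notin\frac12+\Z$, only $2\e_0$ can lie in $\Psi(\la)$, and $J(1)=\delta_{y\in\N}$. Now let $y\in\frac12+\Z$. The short roots give Lagrange polynomials in $y^2$. For $\gamma=\e_0+\sum\sigma_i\e_i$ with signs $\sigma_i$, put $u_i=\sigma_i\la_i$. Then
\[\pr{\la}{\gamma}=\tfrac12(y+u_1+u_2+u_3),\qquad Q(s_\gamma\la)=-\tfrac1{48}\prod_{i<j}(u_i-u_j)\prod_i(y+u_i).\]
The four values of $Q$ with a given product $\sigma_1\sigma_2\sigma_3$ add up to zero. The contributions to $J(1)$ are as follows.
\[\begin{array}{c|ccccccc}
y&<0&1/2&3/2&5/2&7/2&9/2&\geq11/2\\\hline
\text{short roots}&0&1&1&1&2&2&2\\
\text{long roots}&0&-1&-1&0&-1&-1&0
\end{array}\]
Thus $M_{\fr p}(V)$ is reducible if and only if $y\in\N$ or $y\in\frac52+\Z_+$. At $y=\frac12$ and $y=\frac32$ it is simple because nonzero terms cancel.
\end{ex}

\begin{rmk}
For a general annihilator, evaluating $P_\la$ requires the coefficients $c_\mu$, that is, Kazhdan--Lusztig polynomials of $\fr l$. Theorem~\ref{typeA} avoids them in type $A$. We have not found a similar bracketing rule for $\fr g$ of type $B$, $C$ or $D$.
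\end{rmk}

\begin{thebibliography}{CLNZ}
\bibitem[BK]{BK} J.~Brundan, A.~Kleshchev, Representations of shifted Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no.~918.
\bibitem[CLNZ]{CLNZ} Y.~Cai, G.~Liu, J.~Nilsson, K.~Zhao, Generalized Verma modules over $\fr{sl}_{n+2}$ induced from $\U(\fr h_n)$-free $\fr{sl}_{n+1}$-modules, arXiv:1510.04129.
\bibitem[Du]{Du} M.~Duflo, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, Ann. of Math. 105 (1977), 107--120.
\bibitem[Ja1]{Ja1} J.~C.~Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, Math. Ann. 226 (1977), 53--65.
\bibitem[Ja2]{Ja2} J.~C.~Jantzen, Moduln mit einem h\"ochsten Gewicht, Lecture Notes in Math. 750, Springer, 1979.
\bibitem[Jo]{Jo} A.~Joseph, Goldie rank in the enveloping algebra of a semisimple Lie algebra I, II, J. Algebra 65 (1980), 269--283, 284--306.
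\bibitem[KM]{KM} O.~Khomenko, V.~Mazorchuk, Structure of modules induced from simple modules with minimal annihilator, Canad. J. Math. 56 (2004), 293--309.
\bibitem[Ko]{Ko} B.~Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.
\bibitem[Ku]{Ku} J.~Kujawa, Crystal structures arising from representations of $GL(m|n)$, Represent. Theory 10 (2006), 49--85.
\bibitem[LS]{LS} A.~Lascoux, M.-P.~Sch\"utzenberger, Le mono\"{\i}de plaxique, Quad. Ricerca Sci. 109, CNR, Rome, 1981, 129--156.
\bibitem[McD]{McD} E.~McDowell, On modules induced from Whittaker modules, J. Algebra 96 (1985), 161--177.
\bibitem[MiSo]{MiSo} D.~Mili\v ci\'c, W.~Soergel, The composition series of modules induced from Whittaker modules, Comment. Math. Helv. 72 (1997), 503--520.
\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel, Categorification of (induced) cell modules and the rough structure of generalised Verma modules, Adv. Math. 219 (2008), 1363--1426.
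\bibitem[Ni1]{Ni1} J.~Nilsson, Simple $\fr{sl}_{n+1}$-module structures on $\U(\fr h)$, J. Algebra 424 (2015), 294--329.
\bibitem[Ni2]{Ni2} J.~Nilsson, $\U(\fr h)$-free modules and coherent families, J. Pure Appl. Algebra 220 (2016), 1475--1488.
\bibitem[Sh]{Sh} N.~N.~Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl. 6 (1972), 307--312.
\bibitem[So]{So} W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.
\bibitem[XW]{XW} Y.~Xue, Y.~Wang, Generalized Verma modules over $\fr{sl}(m+1)$ induced from simple highest weight modules, preprint.
\end{thebibliography}

\end{document}
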